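\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\oms}{\Omega^{\sharp}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of Lipschitz stability for polyhedral conductivity
inclusions from local boundary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Lipschitz stability estimate of Aspri, Beretta,
Francini and Vessella for a polyhedral inclusion in terms of the local
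Dirichlet-to-Neumann map. Dirichlet's principle replaces shape
differentiation, and no preliminary logarithmic estimate is needed. The
original hypotheses allow a face to have an arbitrarily thin neck, and we show
by an example that the estimate is false in that generality. We prove it when
such necks are excluded and, more generally, whenever the volume of the
symmetric difference controls the Hausdorff distance.
\end{abstract}

\section{Introduction}

This paper concerns the recovery of a polyhedron $D$, contained in a conductor
$\Omega\subset\RR^3$, from boundary data for the equation
\begin{equation}\label{eq:cond}
\dive(\gamma_D\nabla u)=0\quad\text{in }\Omega,\qquad
\gamma_D=1+(k-1)\chi_D,
\end{equation}
where the positive constant $k\ne1$ is known. The main theorem of Aspri,
Beretta, Francini and Vessella \cite[Theorem 2.5]{ABFV} states that, in a class
$\DD$ of non-degenerate polyhedra, $\partial D$ depends Lipschitz continuously
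on the local Dirichlet-to-Neumann (DtN) map. Our aim is an elementary proof of
this estimate.

The statement first needs a correction. In $\DD$ a nonconvex face may have an
arbitrarily thin neck. We exhibit pairs of such polyhedra for which the
Lipschitz estimate fails, as does the matching of vertices in
\cite[Proposition 3.9]{ABFV}. So the theorem cannot be proved literally as
stated. We prove it, with the same dependence of the constant, after adding one
hypothesis that excludes thin necks. This hypothesis is automatic for convex
faces. It also follows from the uniform Lipschitz regularity of the faces, which
is assumed in the later paper \cite{ABFMRSV} on elastic inclusions. Our proof
covers, in addition, every subclass of $\DD$ in which the matching of vertices
used in \cite{ABFV} is valid.

For general inclusions, uniqueness is due to Isakov \cite{Is} and logarithmic
stability to Alessandrini and Di Cristo \cite{ADC}. Lipschitz estimates were
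obtained in \cite{AV,Ha} for conductivities on a known partition, and in
\cite{BF,BFV,Han,Dai} for unknown polygons. The proofs for polygons and
polyhedra known to us follow the scheme of Bacchelli and Vessella \cite{BV}. One
proves uniqueness or a rough stability estimate, differentiates the forward map
with respect to the shape, shows that the derivative is continuous, and bounds
it from below. In \cite{ABFMRSV} the continuity step is simplified, and in the
plane Hanke \cite{Han} replaces the quantitative steps by compactness. The
recent abstract result \cite{Ca} starts from uniqueness alone, but it yields
H\"older stability.

We work directly with the difference $K$ of the two Green operators. Let $d$ be
the Hausdorff distance between the boundaries and $\eps$ the distance between the
DtN maps. For a suitable source $f$, whose distance from the inclusions does not
shrink with $d$, we show that
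\begin{equation}\label{eq:scheme}
d\le|(Kf,f)|\le C\eps^{\vartheta}\|K\|^{1-\vartheta},\qquad \|K\|\le Cd,
\end{equation}
and $d\le C\eps$ follows. For small $d$ the first and last inequalities both
come from inserting a deformed potential in Dirichlet's principle. The
deformation only has to map the better conducting phase of one configuration
\emph{into} that of the other, so it can be smooth and can ignore edges and
vertices. We need no homotopy between the polyhedra, no shape derivative, no
regularity theory for transmission problems, and no unique continuation up to
the interface. Only textbook facts on Sobolev spaces and harmonic functions are
used.

Several ingredients come from earlier work. Probing an interface by singular
solutions and propagating smallness by three spheres inequalities is the method
of \cite{Is,ADC}, also used in \cite{ABFV}. Augmenting the domain, and using the
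unknown error as the a priori bound in the propagation, are as in \cite{AV}.
Translations along the directions of Lipschitz charts are used in variational
estimates by Savar\'e and Schimperna \cite{SS}. Interior variations of Green's
functions are classical \cite{GS}, and monotonicity is a main tool in \cite{Ha}.
Proposition \ref{prop:probe}(i) is a variant of \cite[Proposition 6.2]{Ro}, and
the recovery of a vertex from three face planes is taken from \cite{ABFV}.

The paper is organized as follows. Section \ref{sec:main} gives the assumptions
and statements, and Section \ref{sec:geo} the geometry. Section \ref{sec:green}
introduces the Green operators and proves the middle inequality in
\eqref{eq:scheme}. Section \ref{sec:dir} contains the variational comparison, and
Section \ref{sec:proof} concludes the proof. The counterexample is in the
appendix.

\section*{Notation}

We write $B_r(P)$ for the open ball with center $P$ and radius $r$, and
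$B_r=B_r(0)$. Volume is denoted by $|\cdot|$ and Hausdorff distance by $d_H$. We
set $\Gamma(x)=1/(4\pi|x|)$. The letters $C$ and $c$ stand for large and small
positive constants, which may change at each occurrence. Unless we say otherwise,
they depend only on the a priori data listed below.

\section{Assumptions and main result}\label{sec:main}

\subsection{Assumptions on the conductor and on the inclusion}

A \emph{polyhedron} is a set $D\subset\RR^3$, homeomorphic to a closed ball,
whose boundary is a finite union of simple closed plane polygons with disjoint
relative interiors. These are its \emph{faces}. The segments along which two
faces meet are its \emph{edges}, and their endpoints are its \emph{vertices}. The
sides and corners of a face are the edges and vertices that it contains.

The \emph{a priori data} are positive numbers $r_0<R_0$, $\theta_0<\pi/2$, $M_0$
and $\kappa_0$. We assume that $\min\{k,|k-1|\}\ge\kappa_0$, that $\Omega$ is a
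domain of diameter at most $R_0$, and that $\Sigma$ is an open subset of
$\partial\Omega$ containing a point $P_\Sigma$ with
$\dist(P_\Sigma,\partial\Omega\setminus\Sigma)\ge r_0$. The class $\DD$ of
\cite{ABFV} consists of the polyhedra $D\subset\Omega$ with the following
properties.
\begin{description}
\item[(A1) Strict inclusion.] $\dist(D,\partial\Omega)\ge r_0$.
\item[(A2) Angles.] All dihedral angles, and all internal angles of the faces,
lie in $(\theta_0,\pi-\theta_0)\cup(\pi+\theta_0,2\pi-\theta_0)$.
\item[(A3) Sizes.] Every edge has length at least $r_0$, and every face contains
a disc of radius $r_0$.
\item[(A4) Lipschitz regularity.] The set $\Omega\setminus D$ is connected. Each
point of its boundary is the origin of Cartesian coordinates in which, inside
$[-r_0,r_0]^2\times[-2M_0r_0,2M_0r_0]$, it is the region above the graph of an
$M_0$-Lipschitz function vanishing at $0$.
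\end{description}
The additional hypothesis is the following; for polygonal inclusions it appears
in \cite{Han}.
\begin{description}
\item[(A5) No thin necks.] In every face, each corner has distance at least $r_0$
from the sides that do not contain it.
\end{description}

\begin{remark}
By (A4) the area of $\partial D$ is at most $C$. So, by (A3) and Euler's formula,
every $D\in\DD$ has at most $C$ faces, edges and vertices. Conditions (A1)--(A4)
persist when $r_0$ is decreased. If the faces of $D\in\DD$ are convex, or are
plane Lipschitz domains with constants $r_0,M_0$, then (A5) holds with $cr_0$ in
place of $r_0$.
\end{remark}

\subsection{The local Dirichlet-to-Neumann map}

Let $H^{1/2}_{co}(\Sigma)$ be the space of functions in $H^{1/2}(\partial\Omega)$
with support in $\Sigma$. The local DtN map is the symmetric operator from this
space to its dual given by
\[
\langle\Lambda^\Sigma_{\gamma_D}f,g\rangle=\int_\Omega\gamma_D\nabla u\cdot\nabla v,
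\]
where $u$ solves \eqref{eq:cond} with trace $f$, and $v\in H^1(\Omega)$ is any
function with trace $g$. The operator norm is denoted by $\|\cdot\|_*$.

\subsection{The main result}

For $D_0,D_1\in\DD$ we write $\gamma_i=\gamma_{D_i}$ and
\[
d=d_H(\partial D_0,\partial D_1),\qquad
\eps=\|\Lambda^\Sigma_{\gamma_0}-\Lambda^\Sigma_{\gamma_1}\|_*,\qquad
T=(D_0\setminus D_1)\cup(D_1\setminus D_0).
\]

\begin{theorem}\label{thm:main}
Let $\Omega$, $\Sigma$ and $k$ be as above, and let $D_0,D_1\in\DD$.
\begin{enumerate}
\item[(a)] If $D_0$ and $D_1$ satisfy \textup{(A5)}, then
\begin{equation}\label{eq:main}
d_H(\partial D_0,\partial D_1)\le
C\,\|\Lambda^\Sigma_{\gamma_0}-\Lambda^\Sigma_{\gamma_1}\|_*,
\end{equation}
where $C$ depends only on the a priori data.
\item[(b)] If $|T|\ge\lambda d$ for some $\lambda>0$, then \eqref{eq:main} holds
without \textup{(A5)}, with $C$ depending only on the a priori data and $\lambda$.
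\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:counter}
For suitable fixed a priori data, $\Omega$, $\Sigma$ and $k$, the ratio $d/\eps$
is unbounded over pairs of distinct polyhedra in $\DD$.
\end{proposition}

No upper bound on $k$ is assumed. The constant in (b) is computable in principle.
The constant in (a) involves one purely geometric compactness argument. The proof
of Theorem \ref{thm:main} has three steps.
\begin{enumerate}
\item We find a flat piece of $\partial D_0$ that is separated from $\partial D_1$
and can be reached from $\Sigma$, and we reduce (a) to (b) (Propositions
\ref{prop:probe} and \ref{prop:volume}).
\item We propagate the smallness of the data to a point in front of that piece
(Proposition \ref{prop:small}).
\item We bound $K$ from above and from below by multiples of $d$ (Propositions
\ref{prop:upper} and \ref{prop:lower}).
\end{enumerate}
From now on we assume $d>0$.

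\section{Some geometric results}\label{sec:geo}

Put $a=\frac14r_0\min\{1,M_0\}$. If $P$ lies on $\partial\Omega$ or on
$\partial D_i$, that surface is an $M_0$-Lipschitz graph in $B_{4a}(P)$. We call
this the \emph{chart} at $P$. Let $b_i$ be the signed distance from
$\partial D_i$, negative inside $D_i$. If $P$ lies on a face $F$ of $D_i$, at
distance at least $\rho$ from the sides of $F$, then
\begin{equation}\label{eq:flat}
\text{in $B_{c\rho}(P)$, $b_i$ is a signed distance from the plane of $F$.}
\end{equation}
Indeed, the graph in the chart at $P$ contains a flat disc of radius $c\rho$
centered at $P$, so the function defining it is affine on a disc of comparable
radius.

We augment the domain by setting
\[
\oms=\Omega\cup B_{r_0/2}(P_\Sigma),\qquad \GG=\oms\setminus(D_0\cup D_1).
\]
Let $y_\pm=P_\Sigma\pm ae$, where $e$ is the upward unit vector of the chart at
$P_\Sigma$. Then $y_+\in\Omega$ and $y_-\notin\Omega$, both points have distance
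at least $c$ from $\partial\Omega$, and the $a$-neighborhood of the segment
$[y_-,y_+]$ lies in $\GG$. We say that $y$ is \emph{$\delta$-accessible} if some
path from $y_-$ to $y$ has its open $\delta$-neighborhood in $\GG$.

\subsection{Metric results}

The next lemma supplies both our paths and our test functions.

\begin{lemma}\label{lem:push}
Let $U$ be $\Omega\setminus D_i$, $\RR^3\setminus D_i$ or the interior of $D_i$.
There is a smooth vector field $X$, supported within distance $3a$ of
$\partial U$, such that $\|X\|_{C^1}\le C$ and, for $0<t\le c$,
\[
\dist(x,U)\le t\quad\Longrightarrow\quad B_t(x+tX(x))\subset U .
\]
\end{lemma}

\begin{proof}
Cover $\partial U$ by at most $C$ balls $B_a(P_j)$ with $P_j\in\partial U$. Let
$e_j$ be the vertical unit vector of the chart at $P_j$ that points into $U$.
Choose cutoffs $0\le\phi_j\in C_c^\infty(B_{3a}(P_j))$ equal to $1$ on
$B_{2a}(P_j)$, and set $X=L\sum_j\phi_je_j$ with $L=2(1+M_0)$.

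Let $\dist(x,U)\le t$ and $x'\in B_t(x)$. We go from $x'$ to $x'+tX(x)$ by making
the moves $tL\phi_j(x)e_j$ one at a time. For $t\le c$ we remain in every chart
for which $\phi_j(x)\neq0$, so no move leads out of $U$. This settles the case
$x'\in U$. If $x'\notin U$, then $\dist(x,\partial U)\le t\le a$, so $\phi_j(x)=1$
for some $j$. Since $\dist(x',U)<2t$, the point $x'$ lies less than $tL$ below the
graph in that chart. Making the $j$-th move first therefore takes it into $U$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $U=\Omega\setminus D_i$, and consider a path in $\overline U$ whose endpoints
have distance at least $\delta>0$ from $\partial U$. Within distance $\delta$ of
it there is a path with the same endpoints that stays at distance at least
$c\delta$ from $\RR^3\setminus U$.
\end{lemma}

\begin{proof}
Take $t=c\delta$ so small that Lemma \ref{lem:push} applies and
$t|X|\le\delta/2$. Map the path by $I+tX$, and join each endpoint to its image by
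a segment.
\end{proof}

\begin{lemma}\label{lem:dist}
We have $|b_0-b_1|\le C_1d$ in $\RR^3$ and $|T|\ge cd^3$, where $C_1$ and $c$
depend only on the a priori data.
\end{lemma}

\begin{proof}
Clearly $\bigl||b_0|-|b_1|\bigr|\le d$, which gives the first claim outside $T$.
Now let, say, $x\in D_1\setminus D_0$. Since $\Omega\setminus D_0$ is connected,
Lemma \ref{lem:path} gives a path from $x$ to $y_+$ on which $b_0\ge cb_0(x)$.
This path meets $\partial D_1$, where $b_0\le d$. Hence $b_0(x)\le Cd$, and
$|b_1(x)|\le b_0(x)+d\le Cd$.

For the second claim we may assume that $B_d(P)$ misses $\partial D_1$ for some
$P\in\partial D_0$. This ball lies inside or outside $D_1$, while $D_0$ and its
complement each occupy a fixed fraction of it, by (A4).
\end{proof}

\subsection{Choice of the probing point}

Let $\sigma=\pm1$ be the sign of $k-1$. In this subsection constants may also
depend on $\lambda$.

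\begin{proposition}\label{prop:probe}
Assume $|T|\ge\lambda d$. There are positive constants $c_0,c_1,C_2,d_1$ with the
following property. In each case below, after exchanging $D_0$ and $D_1$ if
necessary, there are $P\in\partial D_0$ and $\rho\in(0,r_0]$ such that $b_0$ is
affine in $B_\rho(P)$, with gradient $\nu$, and the stated conclusions hold.
\begin{enumerate}
\item[(i)] If $d\le d_1$, then $\rho$ depends only on the a priori data and
$\lambda$,
\begin{equation}\label{eq:gap}
\sigma(b_1-b_0)\ge h:=c_1d\quad\text{in }B_\rho(P),
\end{equation}
and $P+r\nu$ is $c_0r$-accessible for $C_2d\le r\le\rho/10$.
\item[(ii)] If $d\ge d_0$ for a given $d_0>0$, then $\rho$ depends also on $d_0$,
the ball $B_\rho(P)$ misses $D_1$, and $P+r\nu$ is $c_0r$-accessible for
$0<r\le\rho/10$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $T$ we have $|b_0|+|b_1|=|b_0-b_1|\le C_1d$. So $T$ is covered by the slabs of
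width $2C_1d$ around the face planes of $D_0$. For $\rho_1\le r_0$, the
$\rho_1$-neighborhood of an edge projects onto any plane with area at most
$C\rho_1$. Hence the part of $T$ within distance $\rho_1$ of the edges of $D_0$
and $D_1$ has volume at most $C\rho_1d$. The part of $T$ where $|b_0|<h$ or
$|b_1|<h$ has volume at most $Ch$. Choose the constants $\rho_1$ and $c_1=h/d$ so
that these volumes add up to less than $\lambda d$. We obtain a point $x_0\in T$,
at distance at least $\rho_1$ from all edges, with
\[
|b_0(x_0)|\ge h,\qquad |b_1(x_0)|\ge h .
\]

\emph{Case (i).} Label the polyhedra so that $\sigma(b_1-b_0)(x_0)\ge2h$. Both
boundaries pass within $C_1d$ of $x_0$. So for small $d$, by \eqref{eq:flat},
$b_0$ and $b_1$ are affine in a ball $B_c(x_0)$. There $|b_1-b_0|\le C_1d$, hence
$|\nabla(b_1-b_0)|\le Cd$. Thus $\sigma(b_1-b_0)\ge h$ in $B_{2\rho}(x_0)$ for a
small constant $\rho$. Let $P$ be the point of $\partial D_0$ nearest to $x_0$.
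Then \eqref{eq:gap} holds if $C_1d\le\rho$.

Lemma \ref{lem:path} joins $y_+$ to $P+r\nu$ by a path at distance at least $cr$
from $D_0\cup\partial\Omega$. On it $b_1\ge cr-C_1d\ge cr/2$ if $r\ge C_2d$.
Adding the segment $[y_-,y_+]$ gives accessibility.

\emph{Case (ii).} Label the polyhedra so that $x_0\in D_0\setminus D_1$. Then
$b_1(x_0)\ge c_1d_0$. Lemma \ref{lem:path} gives a path from $y_+$ to $x_0$ at
distance at least $3\delta$ from $D_1\cup\partial\Omega$, where $\delta\le a$
depends on $d_0$. Stop it at its first point $Q$ on $\partial D_0$. In the chart
at $Q$, the graph over the disc of radius $\delta/(1+M_0)$ lies in $B_\delta(Q)$.
The edges of $D_0$ project into at most $C$ lines. Comparing areas, we find a
point $P$ on this piece of graph at distance at least $c\delta$ from those edges.
By \eqref{eq:flat}, $b_0$ is affine in $B_\rho(P)$ with $\rho=c\delta\le\delta$,
and this ball misses $D_1$.

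Continue the path from $Q$ to $P$ along the graph, and then straight to $P+r\nu$.
It lies in $\overline{\Omega\setminus D_0}$, at distance at least $2\delta-r$ from
$D_1$. Lemma \ref{lem:path}, with $r$ in place of $\delta$, replaces it by a path
at distance at least $cr$ from $D_0\cup\partial\Omega$ and at least
$2\delta-2r\ge r$ from $D_1$.
\end{proof}

\subsection{Estimating the Hausdorff distance by the volume}

\begin{definition}
Two polyhedra are \emph{$m$-matched} if there are bijections $V\mapsto V'$ between
their vertices and $F\mapsto F'$ between their faces such that $|V-V'|\le m$, and
the corners of each $F$ go, in cyclic order, to those of $F'$.
\end{definition}

\begin{lemma}\label{lem:matched}
There is $m_0>0$, depending only on the a priori data, such that $d\le C|T|$
whenever $D_0,D_1\in\DD$ are $m_0$-matched.
\end{lemma}

\begin{proof}
Let $m=\max|V-V'|$. Fix a face $F$ of $D_0$, and let $\Pi$ be the orthogonal
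projection onto its plane. The face $F'$ lies within $m$ of this plane. The closed
curves $\partial F$ and $\Pi(\partial F')$, parametrized affinely on corresponding
sides, are pointwise within $m$ of each other. They therefore have the same
nonzero winding number about any $x\in F$ with $\dist(x,\partial F)>m$, and such
an $x$ belongs to $\Pi(F')$. It follows that $\dist(x,F')\le2m$ for all $x\in F$.
By symmetry, $d\le2m$.

Let $z$ be the center of a disc of radius $r_0$ in $F$. By the above, $F'$ has a
point within $m$ of $z$, at distance at least $r_0-2m$ from its sides. For small
$m_0$, \eqref{eq:flat} gives a constant $\rho\ge2m_0$ such that, in
$B_{2\rho}(z)$, $b_0$ is affine and $b_1$ equals a signed distance $\ell$ from the
plane of $F'$. For $x\in F\cap B_\rho(z)$, the ball with center $x$ and radius
$|\ell(x)|\le\rho$ lies on one side of $\partial D_1$. So one of its two radii
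normal to $F$ lies in $T$. By Fubini's theorem,
\[
\int_{F\cap B_\rho(z)}|\ell|\le|T| .
\]
Since $\ell$ is affine, $|\ell|\le C|T|$ on all of $F$. If $n$ is a unit normal to
$F'$, this gives $|n\cdot(V-V')|=|\ell(V)|\le C|T|$ at every corner $V$ of $F$.

The same bound holds for the normals $n_1,n_2$ of the two faces adjacent to $F'$
along its sides at $V'$. The vectors $n\times n_j$ are parallel to these sides, so
by (A2)
\[
|\det(n,n_1,n_2)|=|(n\times n_1)\times(n\times n_2)|\ge\sin^3\theta_0 .
\]
Hence $|V-V'|\le C|T|$, and $d\le2m\le C|T|$.
\end{proof}

The next proposition is the only place where (A5) is used.

\begin{proposition}\label{prop:volume}
If $D_0,D_1\in\DD$ satisfy \textup{(A5)}, then $d\le C|T|$.
\end{proposition}

\begin{proof}
We first check that distinct vertices of $D_i$ are at least $c$ apart. By (A3) and
(A5), the faces containing a vertex $V$ meet $B_{r_0}(V)$ in circular sectors
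centered at $V$. Their union is a neighborhood of $V$ in $\partial D_i$. In the
chart at $V$ it therefore contains a segment of length $c$ above every horizontal
direction, so it contains $\partial D_i\cap B_c(V)$. By (A5), these faces have no
other corner in that ball.

Suppose the proposition is false. Then there are pairs $D_0^n,D_1^n$, with the
same a priori data, such that $d_n>n|T_n|$. Lemma \ref{lem:dist} gives $d_n\to0$.
Translate each pair into $B_{R_0}$. Passing to a subsequence, we may assume that
for each $i$ the $D_i^n$ have the same combinatorial structure and that their
vertices converge. Distinct vertices of $D_i^n$ have distinct limits. By (A5),
nonadjacent sides of a face stay at least $r_0$ apart. So, by (A2), each face
converges to a simple plane polygon whose corners are exactly the limits of its
corners. We get two families of limit polygons, for $i=0$ and $i=1$. Since
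$d_n\to0$, they have the same union $\mathcal L$.

Call a point of $\mathcal L$ flat if $\mathcal L$ coincides with a plane near it.
A relative interior point of a limit polygon is flat, because \eqref{eq:flat} is
uniform in $n$. A point on a side is not flat, because by (A2) it lies in two limit
polygons that are not coplanar. So the relative interiors of the polygons of either
family are exactly the connected components of the set of flat points. The two
families thus coincide. Pairing the vertices that have the same limit, we see that
$D_0^n$ and $D_1^n$ are $m_0$-matched for large $n$. This contradicts Lemma
\ref{lem:matched}.
\end{proof}

\section{On the Green operators}\label{sec:green}

Extend $\gamma_i$ by $1$ outside $\Omega$, and let $(\cdot,\cdot)$ be the scalar
product of $L^2(\oms)$. For $f\in L^2(\oms)$, let $G_if\in H^1_0(\oms)$ be the weak
solution of $-\dive(\gamma_i\nabla u)=f$. Since $\gamma_i\ge\min\{1,\kappa_0\}$,
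Poincar\'e's inequality gives
\begin{equation}\label{eq:energy}
\|G_if\|_{H^1}^2\le C\int_{\oms}\gamma_i|\nabla G_if|^2\le C\|f\|_{L^2}^2 .
\end{equation}
Thus $K=G_1-G_0$ is self-adjoint on $L^2(\oms)$, with norm $\|K\|\le C$.
Exchanging $D_0$ and $D_1$ only changes its sign.

Fix a radial function $\phi\in C_c^\infty(B_1)$ with integral $1$. For a radius
$s>0$, to be chosen later, put
\[
\varphi=s^{-3}\phi(\cdot/s),\qquad \varphi_y=\varphi(\cdot-y),\qquad
N=\Gamma*\varphi,\qquad E=N*\varphi .
\]
Then $N=\Gamma$ outside $B_s$. The function $E$ is smooth and even, so by scaling
\begin{equation}\label{eq:self}
|E(\xi)-E(0)|\le Cs^{-3}|\xi|^2 .
\end{equation}

\subsection{A source in front of a flat interface}

Let $\mu=(1-k)/(1+k)$. Note that $-\sigma\mu=|\mu|\ge\kappa_0/(2+\kappa_0)$.

\begin{lemma}\label{lem:image}
Let $P\in\partial D_0$ and $\rho\le r_0$, and let $b_0$ be affine in $B_\rho(P)$
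with gradient $\nu$. Let $4s\le r\le\rho/10$, $y=P+r\nu$ and $u=G_0\varphi_y$.
Then
\begin{equation}\label{eq:far}
\int_{\oms\setminus B_{\rho/5}(P)}\gamma_0|\nabla u|^2\le C,
\end{equation}
and for $|\xi|\le r/2$
\begin{equation}\label{eq:near}
\int\varphi_y(x)\,u(x+\xi)\,dx=E(\xi)+\mu\Gamma(2r\nu+\xi)+w(y+\xi),
\end{equation}
where $|w(y)|\le Cr^{-1/2}$ and $|\nabla w|\le Cr^{-3/2}$ in $B_{r/2}(y)$. Here $C$
depends also on $\rho$, but not on $r$ or $s$. If $B_\rho(P)$ misses $D_1$, the same
expansion holds for $G_1\varphi_y$ with $0$ in place of $\mu$.
\end{lemma}

\begin{proof}
We use the method of images. In $B_\rho(P)$ set
\[
\hat u(x)=\begin{cases}
N(x-y)+\mu N(x-y+2r\nu)&\text{if }b_0(x)\ge0,\\
(1+\mu)N(x-y)&\text{if }b_0(x)\le0.
\end{cases}
\]
This function is continuous, and so is its normal flux across the plane, because
$1-\mu=k(1+\mu)$. Hence $-\dive(\gamma_0\nabla\hat u)=\varphi_y$ in $B_\rho(P)$.
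Since $|\mu|\le1$ and $k(1+\mu)\le2$, we have, uniformly in $k$,
\begin{equation}\label{eq:uhat}
\gamma_0(|\hat u|+|\nabla\hat u|)\le C\quad\text{in }B_\rho(P)\setminus B_{\rho/5}(P).
\end{equation}
Take $\zeta\in C_c^\infty(B_{\rho/2}(P))$ with $0\le\zeta\le1$,
$|\nabla\zeta|\le C$ and $\zeta=1$ on $B_{\rho/4}(P)$. Then $w=u-\zeta\hat u$
belongs to $H^1_0(\oms)$. Testing the equation for $u$ with $w$, and the one for
$\hat u$ with $\zeta w$, we get
\[
\int\gamma_0|\nabla w|^2=\int\gamma_0\,(w\nabla\hat u-\hat u\nabla w)\cdot\nabla\zeta
\le C\|w\|_{H^1}.
\]
So $\int\gamma_0|\nabla w|^2\le C$, which with \eqref{eq:uhat} gives
\eqref{eq:far}. It also gives $\|w\|_{L^6}+\|\nabla w\|_{L^2}\le C$. In $B_r(y)$ we
have $\zeta=1$ and $b_0>0$, and $w$ is harmonic there. The mean value property now
yields \eqref{eq:near} and the bounds on $w$. The last assertion is proved in the
same way, with $\hat u=N(\cdot-y)$.
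\end{proof}

\subsection{Propagation of smallness}

Fix $s_0>0$, depending only on the a priori data, such that $B_{2s_0}(y_-)$ misses
$\Omega$.

\begin{proposition}\label{prop:small}
Let $s\le s_0$ and let $y$ be $5s$-accessible. Then
\[
|(K\varphi_y,\varphi_y)|\le C\eps^\vartheta\|K\|^{1-\vartheta},
\]
where $C$ and $\vartheta\in(0,1)$ depend only on the a priori data and $s$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $s$. For points $p,q$ at distance greater
than $s$ from $\RR^3\setminus\GG$, set $S(p,q)=(K\varphi_p,\varphi_q)$. This function
is smooth and symmetric, and $|S|\le C\|K\|$. Since $K\varphi_p$ is harmonic in
$\GG$, $S$ is harmonic in $q$. By symmetry it is a harmonic function of
$(p,q)\in\RR^6$.

Let $p,q\in B_s(y_-)$. Then $u=G_0\varphi_p$ and $v=G_1\varphi_q$ solve the
respective equations \eqref{eq:cond} in $\Omega$. Their traces on $\partial\Omega$
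are supported in $\partial\Omega\cap\overline{B_{r_0/2}(P_\Sigma)}\subset\Sigma$.
Therefore
\[
S(p,q)=(\varphi_p,v)-(u,\varphi_q)=\int_\Omega(\gamma_0-\gamma_1)\nabla u\cdot\nabla v
=\langle(\Lambda^\Sigma_{\gamma_0}-\Lambda^\Sigma_{\gamma_1})u,v\rangle .
\]
By \eqref{eq:energy} and the trace theorem, $|S(p,q)|\le C\eps$.

On the path from $y_-$ to $y$, choose a shortest sequence $p_0=y_-,\dots,p_n=y$ with
$|p_{j+1}-p_j|\le s/2$. The points of even index are more than $s/2$ apart, so
$n\le C$. Repeating the last point, we may take $n\ge1$ to be a fixed constant. Let
$I_j(t)$ be the $L^2$ norm of $S$ on the ball of $\RR^6$ with center $(p_j,p_j)$ and
radius $t\le4s$. Expansion in homogeneous harmonic polynomials gives
$I_j(t)^2=\sum_l\alpha_lt^{2l+6}$ with $\alpha_l\ge0$. By the inclusion of balls and
the Cauchy--Schwarz inequality,
\[
I_{j+1}(s)^2\le I_j(2s)^2\le I_j(s)I_j(4s)\le C\|K\|\,I_j(s).
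\]
Since $I_0(s)\le C\eps$ and $|S(y,y)|\le CI_n(s)$, the claim follows with
$\vartheta=2^{-n}$.
\end{proof}

\section{Upper and lower bounds from Dirichlet's principle}\label{sec:dir}

Let $A_i=\{\sigma b_i<0\}$. Up to a null set, this is where $\gamma_i$ takes the
larger of its two values. It is the interior of $D_i$ if $k>1$, and the complement
of $D_i$ if $k<1$.

\begin{lemma}\label{lem:compare}
Let $Z\in C_c^\infty(\Omega;\RR^3)$ with $\|Z\|_{C^1}\le1/2$, and suppose that
$\Phi=I+Z$ maps $A_1$ into $A_0$. Then, for $f\in L^2(\oms)$ and $u=G_0f$,
\[
(Kf,f)\ge2(f,u\circ\Phi-u)-C\|Z\|_{C^1}\int_{\Phi(\{DZ\ne0\})}\gamma_0|\nabla u|^2 .
\]
\end{lemma}

\begin{proof}
The map $\Phi$ is a diffeomorphism of $\oms$, and $\gamma_1\le\gamma_0\circ\Phi$
almost everywhere. Dirichlet's principle states that
\[
(G_if,f)=\max_{v\in H^1_0(\oms)}\Bigl\{2(f,v)-\int\gamma_i|\nabla v|^2\Bigr\},
\]
with the maximum attained at $G_if$. Taking $v=u\circ\Phi$ for $i=1$, we obtain
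\[
(Kf,f)\ge2(f,u\circ\Phi-u)+\int\gamma_0|\nabla u|^2
-\int(\gamma_0\circ\Phi)\,|\nabla(u\circ\Phi)|^2 .
\]
Where $DZ=0$, the last integrand equals
$((\gamma_0|\nabla u|^2)\circ\Phi)\det D\Phi$. Elsewhere it is at most
$1+C\|Z\|_{C^1}$ times this quantity. A change of variables finishes the proof.
\end{proof}

Let $X$ be the field of Lemma \ref{lem:push} for $U=A_0$, and put $Z_0=C_1d\,X$. This
field has compact support in $\Omega$. By Lemma \ref{lem:dist}, every point of $A_1$
is within $C_1d$ of $A_0$. So, for $d\le c$,
\begin{equation}\label{eq:into}
x+Z_0(x)\in A_0\quad\text{for all }x\in A_1,\qquad \|Z_0\|_{C^1}\le Cd\le\tfrac12 .
\end{equation}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For all $D_0,D_1\in\DD$ we have $\|K\|\le Cd$.
\end{proposition}

\begin{proof}
Since $\|K\|\le C$, we may assume $d\le c$. Apply Lemma \ref{lem:compare} with
$Z=Z_0$. Integrating $\nabla u$ along the segments $[x,\Phi(x)]$ gives
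$\|u\circ\Phi-u\|_{L^2}\le Cd\|\nabla u\|_{L^2}$. With \eqref{eq:energy}, we get
$(Kf,f)\ge-Cd\|f\|_{L^2}^2$. Exchanging $D_0$ and $D_1$ gives the same bound for
$-K$, and $K$ is self-adjoint.
\end{proof}

\subsection{The lower bound}

Near the probing point there is room to reverse the direction of the deformation.
This gains a term of order $d/r^2$, while the rest of the deformation costs only
$Cd$.

\begin{proposition}\label{prop:lower}
In the setting of Proposition \ref{prop:probe}(i), let $4s\le r\le\rho/10$ and
$y=P+r\nu$. If $d\le cr$, then
\begin{equation}\label{eq:lower}
(K\varphi_y,\varphi_y)\ge d\,\bigl(cr^{-2}-Cr^{-3/2}-Cs^{-3}d\bigr).
\end{equation}
The constants depend only on the a priori data and $\lambda$.
\end{proposition}

\begin{proof}
Let $h=c_1d$ be as in \eqref{eq:gap}, let $\zeta$ be the cutoff from the proof of
Lemma \ref{lem:image}, and set
\[
\xi=\sigma h\nu,\qquad Z=(1-\zeta)Z_0+\zeta\xi,\qquad \Phi=I+Z .
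\]
The condition $d\le cr$ ensures \eqref{eq:into}, as well as $h\le r/2$,
$|Z_0|\le\rho/2$ and $\|Z\|_{C^1}\le Cd\le1/2$.

We check that $\Phi(A_1)\subset A_0$. Outside $B_{\rho/2}(P)$ this is
\eqref{eq:into}. For $x\in A_1\cap B_{\rho/2}(P)$, \eqref{eq:gap} gives
\[
\sigma b_0(x+\xi)=\sigma b_0(x)+h\le\sigma b_1(x)<0 .
\]
So $x+\xi$ and $x+Z_0(x)$ both lie in the half ball $A_0\cap B_\rho(P)$, and so does
their convex combination $\Phi(x)$.

On $B_{\rho/4}(P)$, which contains the support of $\varphi_y$, the map $\Phi$ is the
translation by $\xi$. As $|\xi|\le\rho/20$ and $\Phi$ is injective,
$\Phi(\{DZ\neq0\})$ misses $B_{\rho/5}(P)$. Lemma \ref{lem:compare} with
$f=\varphi_y$, Lemma \ref{lem:image} and \eqref{eq:self} now give
\[
(K\varphi_y,\varphi_y)\ge2\mu\bigl(\Gamma(2r\nu+\xi)-\Gamma(2r\nu)\bigr)
-Cs^{-3}h^2-Cr^{-3/2}h-Cd .
\]
The first term on the right equals
\[
\frac{|\mu|\,h}{4\pi r(2r+\sigma h)}\ge\frac{cd}{r^2},
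\]
and $Cd\le Cr^{-3/2}d$ because $r\le r_0$. This proves \eqref{eq:lower}.
\end{proof}

\section{Lipschitz stability: proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition \ref{prop:volume}, (a) follows from (b). So assume $|T|\ge\lambda d$,
and let constants depend also on $\lambda$. Given $r$, we always take
$s=\min\{r/4,\,c_0r/5,\,s_0\}$ and $y=P+r\nu$.

\emph{Case 1: $d$ is small.} Let $\rho$ be as in Proposition \ref{prop:probe}(i). Fix
$r\le\rho/10$ so small that $cr^{-2}-Cr^{-3/2}\ge2$ in \eqref{eq:lower}. This also
fixes $s$. By Propositions \ref{prop:probe}(i) and \ref{prop:lower}, there is a
constant $d_0>0$ such that, if $d\le d_0$, the point $y$ is $5s$-accessible and
$(K\varphi_y,\varphi_y)\ge d$.

\emph{Case 2: $d\ge d_0$.} Take $P$ and $\rho$ from Proposition
\ref{prop:probe}(ii). Subtracting the two expansions of Lemma \ref{lem:image} at
$\xi=0$, we get
\[
|(K\varphi_y,\varphi_y)|\ge\frac{|\mu|}{8\pi r}-Cr^{-1/2}.
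\]
Fix $r\le\rho/10$ so small that the right-hand side is at least $R_0$, hence at least
$d$. Again $y$ is $5s$-accessible.

In both cases $s$ depends only on the a priori data and $\lambda$. Propositions
\ref{prop:small} and \ref{prop:upper} give
\[
d\le|(K\varphi_y,\varphi_y)|\le C\eps^\vartheta\|K\|^{1-\vartheta}
\le C\eps^\vartheta d^{1-\vartheta},
\]
and therefore $d\le C^{1/\vartheta}\eps$. \qed

\begin{remark}
Since $|T|\ge cd^3$, part (b) gives uniqueness in the whole class $\DD$. Together
with Lemma \ref{lem:matched}, it also gives \eqref{eq:main} on any subclass of $\DD$
in which polyhedra with $d\le\delta_0$ are $m_0$-matched, with a constant depending
also on $\delta_0$. This includes every subclass in which the conclusion of
\cite[Proposition 3.9]{ABFV} holds.
\end{remark}

\appendix
\section{A counterexample with thin necks}

We prove Proposition \ref{prop:counter}. The two polyhedra will differ by a closed
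ring whose cross-section is a triangle of size $\eta$. Here constants are independent
of $\eta\in(0,1/3]$.

\emph{Step 1: the polyhedra.} For $x'=(x_1,x_2)$ put $p=\max\{|x_1|,|x_2|\}$,
$q=\min\{|x_1|,|x_2|\}$ and
\begin{gather*}
\alpha=p,\qquad \beta=12-p-q,\qquad \omega=9-2q,\\
\psi_0=\min\{\beta,\max\{\alpha,\omega\}\},\qquad
\psi_1=\max\{\alpha,\min\{\beta,\omega\}\}.
\end{gather*}
Let $\Omega=B_{20}$, $\Sigma=\partial\Omega$ and
\[
D_i=\{(x',x_3):\ 2p+q\le12+6\eta,\ \ -2\le x_3\le\psi_i(x')\}\subset B_{14}.
\]
Both sets have the symmetries of the square. The part of the octagon
$\{2p+q\le12+6\eta\}$ in the sector $0\le x_2\le x_1$ splits into four convex
polygons, on which the inequalities below can be checked at the corners.
\[
\begin{array}{c|l|c|c|c}
&\text{corners}&\text{order}&\psi_0&\psi_1\\\hline
Q_1&(0,0),\ (3,0),\ (5,2),\ (3,3)&\alpha\le\omega\le\beta&\omega&\omega\\
Q_2&(3,3),\ (5,2),\ (4,4)&\omega\le\alpha\le\beta&\alpha&\alpha\\
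Q_3&(3,0),\ (6,0),\ (5,2)&\alpha\le\beta\le\omega&\beta&\beta\\
Q_4&(6,0),\ (6+3\eta,0),\ (4+2\eta,4+2\eta),\ (4,4)&\beta\le\alpha&\beta&\alpha
\end{array}
\]
Each $D_i$ has an octagonal base and eight vertical trapezoidal faces. Up to symmetry,
the upper faces of $D_0$ lie over $Q_1$, over $Q_2$, and over the union of
$Q_3\cup Q_4$ with its mirror image in $x_1=x_2$. This union is the simple polygon
with consecutive corners
\[
(4,4),\ (5,2),\ (3,0),\ (6+3\eta,0),\ (4+2\eta,4+2\eta),\ (0,6+3\eta),\ (0,3),\ (2,5).
\]
The upper faces of $D_1$ lie over $Q_1$, over $Q_3$, and over the union of
$Q_2\cup Q_4$ with its mirror image in $x_2=0$. This union is the simple polygon with
consecutive corners
\begin{gather*}
(6,0),\ (5,2),\ (3,3),\ (4+2\eta,4+2\eta),\ (6+3\eta,0),\\
(4+2\eta,-4-2\eta),\ (3,-3),\ (5,-2).
\end{gather*}

\emph{Step 2: both polyhedra belong to a fixed class $\DD$.} The lists show that every
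edge has length at least $1$ and that every face contains a disc of fixed radius.
Consecutive sides of a face are never parallel, and adjacent faces are never coplanar.
The directions of all edges and all face normals are independent of $\eta$. So
(A1)--(A3) hold with fixed constants.

Each $D_i$ is obtained, by unions and intersections, from half-spaces that contain the
ball $B_{1/2}((0,0,-1))$. It is therefore star-shaped with respect to every point of
this ball. Consequently it is homeomorphic to a ball, $\Omega\setminus D_i$ is
connected, and $D_i$ has the uniform cone property with fixed parameters. This gives
(A4) with fixed constants.

\emph{Step 3: failure of the estimate.} The point $(6+3\eta,0,6+3\eta)$ is a vertex of
$D_1$, while $D_0\subset\{x_1+x_3\le12\}$. The set $T$ lies over the eight copies of
$Q_4$, where $0\le\psi_1-\psi_0\le6\eta$. Hence
\[
d\ge3\sqrt2\,\eta,\qquad |T|\le C\eta^2 .
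\]
We use the following case of Meyers' estimate \cite{Me}. There are $\kappa\in(0,1)$
and $C$ such that, for every measurable $\gamma$ with $1\le\gamma\le1+\kappa$, every
$H^1$ solution of $\dive(\gamma\nabla u)=0$ in $B_{20}$ satisfies
$\|\nabla u\|_{L^6(B_{14})}\le C\|u\|_{H^1(B_{20})}$.

Take $k=1+\kappa$ and $\kappa_0=\kappa$. Let $u$ and $v$ solve \eqref{eq:cond} for
$D_0$ and $D_1$, with traces $f$ and $g$. By H\"older's inequality,
\[
|\langle(\Lambda^\Sigma_{\gamma_0}-\Lambda^\Sigma_{\gamma_1})f,g\rangle|
\le\kappa\int_T|\nabla u||\nabla v|
\le C|T|^{2/3}\|f\|_{H^{1/2}}\|g\|_{H^{1/2}} .
\]
Thus $\eps\le C\eta^{4/3}$, and $d/\eps\ge c\eta^{-1/3}\to\infty$ as $\eta\to0$. \qed

\medskip
As $\eta\to0$, two vertices of $D_1$ tend to $(6,0,6)$, but only one vertex of $D_0$
does. So the example also contradicts \cite[Proposition 3.9]{ABFV}.

\end{document}
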